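\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A Matched-Mode Security Bound for Phase-Encoded\\ Floodlight Quantum Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Floodlight quantum key distribution with 32-ary phase-shift keying has been predicted to deliver 4.5\,Gbps over 50\,km. We derive a sharper bound on the eavesdropper's information and show that, with soft-decision reconciliation, the same system supports more than 7.0\,Gbps against every frequency-domain collective attack.
\end{abstract}

Quantum key distribution~\cite{BB84} (QKD) supplies Alice and Bob with keys that an eavesdropper (Eve) cannot learn, but one-time-pad encryption consumes those keys as fast as it carries data. Floodlight QKD (FL-QKD)~\cite{FL} raises the secret-key rate (SKR) by spreading each symbol over $M\gg1$ optical modes, and it has reached 1.3\,Gbps in the laboratory~\cite{Exp}. Zhuang, Zhang and Shapiro~\cite{Large,High} showed that $K$-ary phase-shift keying (KPSK) with $K=32$ lifts its predicted 50-km SKR from 2.0 to 4.5\,Gbps, which is the highest published value known to us. Their analysis, like the later security framework of Ref.~\cite{Frame}, bounds Eve's information by $M$ times a single-mode quantity obtained from Gaussian extremality~\cite{Wolf}. That step treats the modes as if each carried its own phase. In this paper we use the fact that they all carry the same one. We prove that Eve's information grows at most logarithmically with $M$, and we give a refined bound for practical $M$. With soft decisions at Alice's receiver, the 50-km SKR then exceeds 7.0\,Gbps. The sources, modulator, symbol rate, detectors, monitors and class of attacks are those of Refs.~\cite{Large,High}.

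In KPSK FL-QKD, Alice transmits $W$-Hz-bandwidth thermal light with $N$ photons/mode. Most of it is amplified spontaneous emission (ASE), of which she keeps a bright copy as her local oscillator. The rest comes from a downconverter whose idler she monitors. The fiber has transmissivity $\kappa_S$ and Bob taps a fraction $\kappa_B$ for his own monitor, so the transmissivity to his modulator is $\kappa=(1-\kappa_B)\kappa_S$. At symbol rate $R$, he applies a uniformly random multiple of $2\pi/K$ as a phase shift to $M=W/R$ modes. He then amplifies them with gain $G_B$ and returns them for dual-homodyne detection. We take the amplifier's noise brightness to be $N_B=G_B$, as in Ref.~\cite{FL}. If his amplifier is quantum limited ($N_B=G_B-1$), Bob adds one noise photon per mode, which changes Alice's noise by one part in $G_B$.

In a frequency-domain collective attack, Eve applies the same arbitrary channel, Gaussian or not, independently to each forward mode. She keeps its environment, captures the returned light, and measures everything collectively. We also give her the light in Bob's tap. Let $\hat a$ be a mode entering Bob's modulator, and let $\hat w$ be the two-mode-squeezed partner that purifies the corresponding transmitted mode. Everything Alice retains derives from $\hat w$. The monitors check Bob's photon flux and measure the intrusion parameter $f_E$, which is the fractional loss of squared correlation between Bob's light and Alice's idler~\cite{FL}. We therefore admit every attack that satisfies
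\begin{equation}
\av{\hat a^\dagger\hat a}=\kappa N,\qquad
|\av{\hat a\hat w}|^2+|\av{\hat a\hat w^\dagger}|^2\ge(1-f_E)\,\kappa N(N+1).
\label{mon}
\end{equation}
The second condition lets Eve produce her coincidences with either type of correlation.

To state the bounds, put $C^2=\kappa N(N+1)[1-f_E(N+1)]$, assumed positive, and let $\epsilon\ge0$ solve $(\kappa N-\epsilon)(1+N+\epsilon)=C^2$. Define
\begin{gather*}
n=\epsilon+(1-\kappa)N,\qquad h=\frac{\kappa N-\epsilon}{1+n+\epsilon},\qquad \gamma=\sqrt{\frac{h}{1+h}},\\
P=M\epsilon,\qquad Q=M\gamma^2n,\qquad \Delta=M\Big[\frac{C^2}{1+\kappa N}-\kappa N\Big].
\end{gather*}
Roughly, $P$ counts the photons per symbol that Eve injects, and $Q$ measures her passive leakage. Let $\chi$ be her Holevo information about Bob's symbol, in nats, and let $g(x)=(1+x)\ln(1+x)-x\ln x$.

\begin{theorem}\label{T1}
For every $K$ and every attack obeying \eqref{mon}, $\chi\le g(P)+g(Q)$.
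\end{theorem}

\begin{theorem}\label{T2}
Let $M\ge2$, $0<\xi<y<1$ and $0<\nu<1$. For every $K$ and every attack obeying \eqref{mon},
\begin{equation}
\chi\le\Delta\ln\frac1y+M\gamma^2(1+\kappa N)\frac{(1-\xi)(y-\xi)}{1-y}
-\ln\Big(1-\frac\xi y\Big)+P\ln\Big(\frac1\xi+\frac{\nu}{1-\nu}\Big)-\nu\Gamma,
\label{main}
\end{equation}
where $\Gamma\ge0$ is the closed-form expression \eqref{Gamma}.
\end{theorem}

The proofs are in Appendices~\ref{A}--\ref{C}. Bob's amplifier acts as a heterodyne measurement, whose outcome singles out one \emph{matched mode} of Alice's purifying system. Eve's information is limited by a conditional entropy of that mode, and the total number of injected photons controls how far any attack can move it. That heterodyning concentrates multimode correlation into one displaced mode was observed for receiver design by Shi, Zhang and Zhuang~\cite{CtoD}. We also draw on the uncertainty principle with quantum memory~\cite{Berta}, on linearizing a key rate about a reference state~\cite{Winick}, and on the use of displaced number states in security proofs~\cite{Upad}. What is new is the control of the matched mode for arbitrary attacks, and the resulting bounds.

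The asymptotic SKR is at least $R(\beta I_{AB}-\chi)/\ln2$ bits/s~\cite{DW}, where $\beta$ is the reconciliation efficiency and $I_{AB}$ is Alice and Bob's Shannon information in nats/symbol. We let Alice reconcile from her two measured quadratures without first rounding them to a symbol. We use the parameters of Ref.~\cite{Large}:
\begin{itemize}
\item $W=2$\,THz, $R=10$\,Gbaud, and a 99:1 ratio of ASE to downconverter light;
\item 1\% taps, 0.2\,dB/km fiber loss, and $G_B=10^6$;
\item local-oscillator brightness $N_{\rm LO}=10^4$, homodyne efficiency $\eta=0.9$, and $\beta=0.94$.
\end{itemize}
As in Ref.~\cite{High}, we take $f_E=0.01$ and predict $I_{AB}$ from a Gaussian model of Alice's outputs. That model plays no part in the bound on $\chi$.

\begin{corollary}
At 50\,km, with $K=32$ and $N=0.09$, we have $\chi<0.405$ and $I_{AB}>0.949$. The SKR therefore exceeds $7.0$\,Gbps.
\end{corollary}

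Appendix~\ref{D} gives the evaluation. For the same moments, Theorem~\ref{T1} gives $0.50$, while the Gaussian-extremality expression $M[g(n)+g(\epsilon)-g(N-C^2/(1+\kappa N))]$ gives $0.57$. Soft decisions account for part of the improvement over 4.5\,Gbps. A rough evaluation, on which nothing here depends, puts them at about 5.6\,Gbps when combined with the Gaussian bound at its own best brightness.

The new bounds also change how FL-QKD scales with bandwidth. Let $M$ grow while the number of photons per symbol at Bob, $M\kappa N$, stays fixed. The Gaussian expression then diverges like $P\ln M$, whereas Theorem~\ref{T1} tends to the constant $g(f_EM\kappa N)$. The penalty that the Gaussian expression attaches to extra bandwidth is thus an artifact of treating modes separately. We have not shown that 7.0\,Gbps is optimal. Like Refs.~\cite{Large,High}, we do not treat coherent attacks or finite-key effects.

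\appendix
\section{Reduction to the Matched Mode}\label{A}

\paragraph{Moments.}
Let $\psi$ purify one $(\hat a,\hat w)$ pair. Because $\hat w$ is thermal, the vectors $\hat w^\dagger\psi$ and $\hat w\psi$ are orthogonal, with squared norms $N+1$ and $N$. Bessel's inequality applied to $\hat a\psi$ gives
\[
\frac{|\av{\hat a\hat w}|^2}{N+1}+\frac{|\av{\hat a\hat w^\dagger}|^2}{N}\le\kappa N .
\]
Together with \eqref{mon}, this implies $|\av{\hat a\hat w}|\ge C$. Eve may add independent random phase shifts to the modes and remember them. They commute with Bob's operations, so her information is unchanged. Hence we may assume $\av{\hat a\hat w}=C$.

With $s=\sqrt{1-\gamma^2}$, define new modes
\[
\hat c=(\hat a-\gamma\hat w^\dagger)/s,\qquad \hat d=(\hat w-\gamma\hat a^\dagger)/s .
\]
The definitions of $\epsilon$, $n$ and $h=\gamma^2/s^2$ give $\kappa N=\epsilon+h(1+n+\epsilon)$, $N=n+h(1+n+\epsilon)$ and $C=\gamma(1+n+\epsilon)/s^2$. These are equivalent to
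\begin{equation}
\av{\hat c^\dagger\hat c}=\epsilon,\qquad\av{\hat d^\dagger\hat d}=n,\qquad\av{\hat c\hat d}=0 .
\label{cd}
\end{equation}

\paragraph{Representation.}
An amplifier with $N_B=G_B$ is equivalent to heterodyning its input and preparing an amplified coherent state. We give Eve the heterodyne outcome.

Write $\Psi=\psi^{\otimes M}$ in the Bargmann representation of Bob's modes. It becomes an entire function $\Psi(\mathbf z)$ on $\mathbb C^M$, with values in the space of the $\hat w_i$ and Eve's system, and with measure $\pi^{-M}e^{-|\mathbf z|^2}d^{2M}z$. Here $\hat a_i=\partial/\partial z_i$ and $\hat a_i^\dagger=z_i$, and $\Psi(\mathbf z)$ is the unnormalized state left by the outcome $\mathbf z^*$.

Put $\mathbf z=re^{i\phi}\mathbf u$, with one unit vector $\mathbf u$ fixed on each complex line, and call $(r,\mathbf u)$ the \emph{orbit}. Bob's modulation shifts $\phi$ and leaves the orbit alone. The matched mode is defined by $\hat b^\dagger=\sum_iu_i\hat w_i^\dagger$. For each orbit, expand
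\begin{equation}
e^{-i\phi\hat b^\dagger\hat b}\,\Psi(re^{i\phi}\mathbf u)=\sum_{m\in\mathbb Z}e^{-im\phi}\,\Psi_m .
\label{four}
\end{equation}
A term of degree $j$ in $\mathbf z$, with $l$ photons in $\hat b$, contributes to $m=l-j$. So $\Psi_m$ has $\hat b$ in the space $\mathcal H_m$ spanned by the number states $|l\rangle$ with $l\ge m_+=\max(m,0)$. The map from $\Psi$ to the $\Psi_m$, over all orbits, is an isometry. We use $\av{\cdot}$ for expectations in either picture.

Let $\hat N_t=(\hat b^\dagger-t)(\hat b-t)$ for real $t$. We have $\av{j}=M\kappa N$, $\av{r^2}=M(1+\kappa N)$ and $\av{r\hat b^\dagger}=\sum_i\av{\hat a_i^\dagger\hat w_i^\dagger}=MC$. For every real $\gamma'$, therefore,
\begin{equation}
\av{m-\hat N_{\gamma'r}}=M[2\gamma'C-\kappa N-\gamma'^2(1+\kappa N)]\le\Delta .
\label{lin}
\end{equation}
At $\gamma'=\gamma$ the middle expression equals $Q-P$.

Given the orbit, let $\rho_m$ be the reduced state of $\Psi_m$ on $\hat b$, scaled so that $\rho=\sum_m\rho_m$ has unit trace. Set
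\[
H(m|b)=-\sum_m\Tr\rho_m\ln\rho_m+\Tr\rho\ln\rho .
\]
These entropies are finite for almost every orbit, because $\av{|m|}$ and $\av{\hat b^\dagger\hat b}$ are finite.

\begin{lemma}\label{L1}
$\chi\le\av{H(m|b)}$.
\end{lemma}
\begin{proof}
Holevo information is at most the mean relative entropy from the symbol states to any fixed state. Choose Eve's state averaged over a uniform continuous phase. All $K$ relative entropies are then equal, and each decomposes over orbits.

On a given orbit, give Eve the $M-1$ Alice modes orthogonal to $\hat b$. Regard \eqref{four} as a pure state of a register $\phi$, the mode $\hat b$, and Eve. Let $\sigma$ be its marginal on $\phi$ and Eve. Measuring $\phi$ on $\sigma$ yields Eve's actual state, since the rotation in \eqref{four} acts only on $\hat b$. This measurement commutes with shifts of $\phi$. Averaging $\sigma$ over those shifts gives the state $\bar\sigma$ dephased in $m$.

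By data processing, the orbit contributes at most $D(\sigma\|\bar\sigma)=H(\bar\sigma)-H(\sigma)$. Purity gives $H(\sigma)=H(\rho)$ and $H(\bar\sigma)=-\sum_m\Tr\rho_m\ln\rho_m$.
\end{proof}

\paragraph{Counting injected photons.}
From now on $t=\gamma r$. For $k\ge0$, define
\[
V_{m,k}=\mathcal H_m\cap\{\hat N_t\le m+k\}=\operatorname{span}\{e^{t\hat b^\dagger}|l\rangle:\ m_+\le l\le m+k\}.
\]
The two descriptions agree because $\{\hat N_t\le L\}$ consists of the vectors $e^{t\hat b^\dagger}p(\hat b^\dagger)|0\rangle$ with $\deg p\le L$. The spaces are nested. Their union $V_m$ is dense in $\mathcal H_m$, because $\mathcal H_m$ has finite codimension. Let $\hat k$ be the operator on $\mathcal H_m$ that equals $k$ on $V_{m,k}\ominus V_{m,k-1}$, with $V_{m,-1}=\{0\}$. The projector $1\{\hat N_t>m+k\}$ annihilates $V_{m,k}$, so
\begin{equation}
1\{\hat N_t>m+k\}\le1\{\hat k>k\}\quad\text{as forms on }\mathcal H_m .
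\label{proj}
\end{equation}

\begin{lemma}\label{L2}
A state with at most $k$ photons in the modes $\hat c_i$ has $\hat k\le k$. Consequently $\av{\hat k}\le P$.
\end{lemma}
\begin{proof}
Such a state $\Psi'$ is annihilated by every product of $k+1$ operators $s\hat c_i=\partial/\partial z_i-\gamma\hat w_i^\dagger$. Hence $(\partial_\zeta-\gamma\hat b^\dagger)^{k+1}\Psi'(\zeta\mathbf u)=0$. Solving this triangular system in the number basis gives
\[
\Psi'(\zeta\mathbf u)=e^{\gamma\zeta\hat b^\dagger}\sum_{i\le k}\zeta^i\,\Omega_i ,
\]
with $\Omega_i$ independent of $\zeta$. Its $m$th component in \eqref{four} is $\sum_{i\le k}r^ie^{t\hat b^\dagger}|m+i\rangle\langle m+i|\Omega_i$, which lies in $V_{m,k}$.

Now split $\Psi$ into its parts with at most $k$ and with more than $k$ photons in the $\hat c_i$. The projector $1\{\hat k>k\}$ kills the first part. So $\Pr(\hat k>k)$ is at most the squared norm of the second. Sum over $k$ and use \eqref{cd}.
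\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Measure $\hat N_t$ and put $J=N_t-m$. Lemma~\ref{L1} and data processing give $\chi\le H(J)\le g(\av{J_+})+g(\av{J_-})$, where $J_\pm$ are the positive and negative parts of $J$. By \eqref{proj} and Lemma~\ref{L2}, $\av{J_+}\le P$. By \eqref{lin}, $\av{J}=P-Q$, so $\av{J_-}\le Q$.
\end{proof}

\section{The Reference-State Bound}\label{B}

Fix an orbit and put $t_0=(1-\xi)t$. Define a positive operator on each $\mathcal H_m$ by
\[
\tau_m=(y/\xi)^m\,e^{t_0\hat b^\dagger}\sum_{l\ge m_+}\xi^l|l\rangle\langle l|\;e^{t_0\hat b},
\]
and let $\tau=\sum_{m\in\mathbb Z}\tau_m$. Data processing for the map that discards $m$ gives
\begin{equation}
H(m|b)\le-\sum_m\Tr\rho_m\ln\tau_m+\Tr\rho\ln\tau .
\label{dp}
\end{equation}
Normal ordering shows that, for $0<x<1$,
\begin{equation}
e^{t_0\hat b^\dagger}x^{\hat b^\dagger\hat b}e^{t_0\hat b}=e^{t_0^2/(1-x)}\,x^{\hat N_{t_0/(1-x)}} .
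\label{no}
\end{equation}
Since $\sum_{m\le l}(y/\xi)^m\xi^l=y^l/(1-\xi/y)$, it follows that
\begin{equation}
\ln\tau=-\ln(1-\xi/y)+\frac{t_0^2}{1-y}-\hat N_{t_0/(1-y)}\ln\frac1y .
\label{tau}
\end{equation}

Let $L_m$ be the Laguerre polynomial. For $m\ge0$ put $\lambda_m=L_m(-\xi t^2)/L_m(-t^2)$ and $F_m=-\ln\lambda_m\ge0$. For $m<0$ put $F_m=0$. Let $\hat F=F_m1\{\hat k=0\}$.

\begin{lemma}\label{L3}
On $\mathcal H_m$,
\[
-\ln\tau_m\le m\ln\frac1y-(1-\xi)t^2+\hat k\ln\Big(\frac1\xi+\frac\nu{1-\nu}\Big)-\nu\hat F .
\]
\end{lemma}
\begin{proof}
For $v\in V_m$, the vector $\xi^{-\hat b^\dagger\hat b/2}e^{-t_0\hat b^\dagger}v$ is normalizable and lies in $\mathcal H_m$. Hence, using \eqref{no} with $x=\xi$,
\[
\langle v|\tau_m^{-1}|v\rangle=(\xi/y)^m\big\|\xi^{-\hat b^\dagger\hat b/2}e^{-t_0\hat b^\dagger}v\big\|^2
=y^{-m}e^{-(1-\xi)t^2}\langle v|\xi^{m-\hat N_t}|v\rangle .
\]
Write $\xi^{m-\hat N_t}=B+B'$, where $B=\min(1,\xi^{m-\hat N_t})$ and
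\[
B'=\sum_{k\ge0}(\xi^{-k-1}-\xi^{-k})\,1\{\hat N_t>m+k\}.
\]
By \eqref{proj}, $B'\le\xi^{-\hat k}-1$ on $V_m$.

Next let $m\ge0$, and let $\Pi$ project onto the one-dimensional space $V_{m,0}$. In the eigenbasis of $\hat N_t$ that space is spanned by $(\hat b^\dagger+t)^m|0\rangle$. So its unit vector has $N_t=m-i$ with probability $\binom mi t^{2i}/[i!\,L_m(-t^2)]$, and $\Pi B\Pi=\lambda_m\Pi$. Define $A$ by
\[
A^{-1}=(1-\nu)+(\nu/\lambda_m)\Pi .
\]
Then $\|B^{1/2}A^{-1}B^{1/2}\|\le(1-\nu)+\nu=1$, so $B\le A$. On the range of $\Pi$, $A=(1-\nu+\nu/\lambda_m)^{-1}\le\lambda_m^\nu$. Elsewhere $A=1/(1-\nu)$. For $m<0$ we have $\hat k\ge1$, and $B\le1/(1-\nu)$ holds trivially.

Thus $\xi^{m-\hat N_t}$ is bounded on $V_m$ by a function of $\hat k$. That function equals $\lambda_m^\nu$ at $k=0$, and for $k\ge1$ it equals
\[
\xi^{-k}+\frac{\nu}{1-\nu}\le\Big(\frac1\xi+\frac\nu{1-\nu}\Big)^k .
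\]
Because $V_m$ is a form core for functions of $\hat k$, operator monotonicity of the logarithm finishes the proof.
\end{proof}

Insert \eqref{tau} and Lemma~\ref{L3} into \eqref{dp} and average over orbits. Apply \eqref{lin} with $\gamma'=\gamma(1-\xi)/(1-y)$, together with $\av{t^2}=M\gamma^2(1+\kappa N)$ and Lemmas~\ref{L1} and~\ref{L2}. The result is \eqref{main} with $\av{\hat F}$ in place of $\Gamma$. It remains to prove that $\av{\hat F}\ge\Gamma$.

\section{The Correction Term}\label{C}

Define
\begin{gather*}
U=3\epsilon+N\Big(\frac N{1+N}\Big)^3,\qquad n_-=n-\epsilon-U,\qquad n_+=\frac n{1-\epsilon},\\
\Phi_1=Mn_+,\qquad\Phi_2=M(M-1)n_+^2+\frac{2MN^2}{1-\epsilon},\qquad
\Phi_k=\frac{(M+k-1)!}{(M-1)!}\,\frac{N^k}{1-P}\quad(k=3,4),\\
\alpha_i=\int_\xi^1\frac{x^i\,dx}{(1+2x)^2}\bigg/\Big(\int_\xi^1\frac{dx}{1+2x}\Big)^2\quad(i=0,1),
\end{gather*}
and
\begin{align*}
X&=\frac{\gamma h}{(1-\epsilon)^2}\Big[M\sqrt{\epsilon(2N+8N^2+6N^3)}+M^2n\sqrt{\epsilon(U+2\epsilon)}\Big],\\
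Y&=\gamma^2\big\{[1+(M+1)h]Mn_-+hM(M-1)n_-^2\big\},\\
Z&=\gamma^4\big\{(M+1)[1+(M+3)h+(M+2)h^2]\Phi_1+[1+(3M+7)h+\tfrac12(M+2)(M+7)h^2]\Phi_2\\
&\qquad\quad+[2h+(M+4)h^2]\Phi_3+\tfrac12h^2\Phi_4\big\}.
\end{align*}
If $P<1$, $n_-\ge0$ and $Y\ge X$, set
\begin{equation}
\Gamma=(1-P)\,\frac{(Y-X)^2}{\alpha_0Y+\alpha_1Z}.
\label{Gamma}
\end{equation}
Otherwise set $\Gamma=0$, in which case there is nothing to prove.

\paragraph{Step 1: a lower bound on $F_m$.}
For $m\ge1$ the zeros of $L_m$ are positive, so $L_m(-x)=\prod_i(1+p_ix)$ with $p_i>0$. Its first two coefficients give $\sum_ip_i=m$ and $\sum_ip_i^2=m(m+1)/2$. Put $\omega=(m+1)t^2/2$. Jensen's inequality with weights $p_i/m$, followed by Cauchy--Schwarz, gives
\begin{equation}
F_m=\int_\xi^1\sum_i\frac{p_it^2\,dx}{1+xp_it^2}\ge\int_\xi^1\frac{mt^2\,dx}{1+x\omega}\ge\frac{mt^2}{\alpha_0+\alpha_1\omega}.
\label{Fm}
\end{equation}

\paragraph{Step 2: a test vector.}
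Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is the component with $\hat c$ in vacuum. Then $p=\|\psi_0\|^2\ge1-\epsilon$ and $p^M\ge1-P$. Let $\Psi^0=\psi_0^{\otimes M}$, and let $\mathbb E_0$ denote expectation in the normalized $\Psi^0$. Put
\[
Y_0=\mathbb E_0[mt^2],\qquad Z_0=\mathbb E_0[m(m+1)t^4/2].
\]
By Lemma~\ref{L2}, $\Psi^0$ has $\hat k=0$. Apply Cauchy--Schwarz, for the positive form $\hat F$, to $\Psi$ and $(mt^2/F_m)\Psi^0$, the latter being set to zero at $m=0$. With \eqref{Fm}, this gives
\begin{equation}
\av{\hat F}\ge\frac{|\langle\Psi|mt^2|\Psi^0\rangle|^2}{p^M(\alpha_0Y_0+\alpha_1Z_0)} .
\label{CS}
\end{equation}

\paragraph{Step 3: single-mode estimates.}
The operator $\hat\delta=\hat d^\dagger\hat d-\hat c^\dagger\hat c=\hat w^\dagger\hat w-\hat a^\dagger\hat a$ commutes with all four number operators. It is at most the thermal variable $\hat w^\dagger\hat w$. Therefore
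\[
\langle\psi_1|\hat\delta|\psi_1\rangle\le3\epsilon+\av{(\hat w^\dagger\hat w-3)_+}=U .
\]
It follows that $n_0=\langle\psi_0|\hat\delta|\psi_0\rangle$ lies in $[n_-,n]$, and that $\|\hat d^\dagger\psi_1\|^2\le U+2\epsilon$.

On $\psi_0$ we have $\hat\delta=\hat d^\dagger\hat d\ge0$. The expectation in $\psi_0$ of any nonnegative increasing function of $\hat\delta$ is at most its thermal value. The same comparison holds between $q=\sum_i\hat\delta_i$ in $\Psi^0$ and the total photon number of the $\hat w_i$. With $(q)_k$ denoting the falling factorial, we obtain
\begin{equation}
\mathbb E_0q\ge Mn_-,\qquad\mathbb E_0(q)_2\ge M(M-1)n_-^2,\qquad\mathbb E_0(q)_k\le\Phi_k\quad(1\le k\le4).
\label{qmom}
\end{equation}

Let $A_i=\langle\psi|\hat c^\dagger\hat d^\dagger\hat\delta^{\,i}|\psi_0\rangle$. Since $\av{\hat c\hat d}=0$, we have $A_0=-\langle\hat c\psi|\hat d^\dagger\psi_1\rangle$. Also $\|\hat c\psi\|^2=\epsilon$, and the thermal mean of $\delta^2(\delta+1)$ is $2N+8N^2+6N^3$. Hence
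\begin{equation}
|A_0|^2\le\epsilon(U+2\epsilon),\qquad|A_1|^2\le\epsilon(2N+8N^2+6N^3).
\label{Ai}
\end{equation}

\paragraph{Step 4: the denominator.}
We have $\Psi^0(\mathbf z)=e^{\gamma\sum_iz_i\hat w_i^\dagger}\Omega$, where $q$ is the photon number of $\Omega$ in the $\hat w_i$. Sectors with different $q$ do not interfere in expectations of functions of $m$ and $r$.

Fix $q$. By Schur's lemma, the weight of $m$ photons of $\Omega$ in $\hat b$, averaged over $\mathbf u$, is proportional to $\binom{q-m+M-2}{M-2}$. In addition, $\|e^{t\hat b^\dagger}|m\rangle\|^2=\sum_j\binom{m+j}{j}t^{2j}/j!$. So $(m,j,r^2)$ has joint weight proportional to
\[
\binom{q-m+M-2}{M-2}\binom{m+j}{j}\frac{\gamma^{2j}}{j!}\,(r^2)^{M+j-1}e^{-r^2}.
\]
Given $j$, the variable $r^2$ is Gamma distributed with shape $M+j$, and $m$ is independently beta-binomial with parameters $(q;\,j+1,\,M-1)$. Vandermonde's identity shows that $j$ is negative binomial, with
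\[
\mathbb E j=h(M+q),\qquad\mathbb E(j)_2=h^2(M+q)(M+q+1).
\]
It follows that
\[
Y_0=\gamma^2\,\mathbb E_0[q(j+1)],\qquad
Z_0=\gamma^4\,\mathbb E_0\big[q(j+1)(M+j+1)+\tfrac12(q)_2(j+1)(j+2)\big].
\]
Average over $j$, expand in the $(q)_k$, and use \eqref{qmom}. This gives $Y_0\ge Y$ and $Z_0\le Z$.

\paragraph{Step 5: the numerator.}
Let $\hat N_a$ and $\hat N_w$ be total photon numbers, and let $\hat D=\sum_i\hat a_i\hat w_i$. Between entire functions, multiplication by $z_iz_{i'}^*$ acts as $\hat a_{i'}\hat a_i^\dagger$. So $mr^2=r^2\hat b^\dagger\hat b-r^2j$ acts as
\[
\hat N_w+\hat D^\dagger\hat D-(M+\hat N_a)\hat N_a .
\]
The relation $\hat a_i\Psi^0=\gamma\hat w_i^\dagger\Psi^0$ gives $\hat D\Psi^0=\gamma(M+\hat N_w)\Psi^0$ and $\gamma\hat D^\dagger\Psi^0=\hat N_a\Psi^0$. Hence $\hat D^\dagger\hat D\Psi^0=(M+\hat N_w-1)\hat N_a\Psi^0$, and
\[
\langle\Psi|mt^2|\Psi^0\rangle=\gamma^2\langle\Psi|q(\hat N_a+1)|\Psi^0\rangle .
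\]
From $\hat a=(\hat c+\gamma\hat d^\dagger)/s$ we get
\[
\hat N_a\Psi^0=\Big[h(M+q)+\frac{\gamma}{s^2}\sum_i\hat c_i^\dagger\hat d_i^\dagger\Big]\Psi^0 .
\]
The first term leaves the $\hat c_i$ in vacuum, and the second factorizes over modes. Therefore
\[
\langle\Psi|mt^2|\Psi^0\rangle=p^M\Big\{Y_0+\gamma h\Big[\frac{MA_1}{p}+\frac{M(M-1)A_0n_0}{p^2}\Big]\Big\}.
\]
By \eqref{Ai}, its modulus is at least $p^M(Y_0-X)$. Substitute this in \eqref{CS}. The function $(Y_0-X)^2/(\alpha_0Y_0+\alpha_1Z)$ increases with $Y_0$ for $Y_0\ge X$, so $\av{\hat F}\ge\Gamma$. This proves Theorem~\ref{T2}.\qed

\section{Evaluation at 50\,km}\label{D}

\paragraph{Eve's information.}
Here $M=200$, $\kappa=0.099$, $N=0.09$ and $f_E=0.01$. Choose $y=0.075$, $\xi=0.0015$ and $\nu=0.99$. The definitions give
\begin{gather*}
C^2=0.00960604,\quad\epsilon=9.791\times10^{-5},\quad n=0.081188,\quad h=0.0081496,\quad\gamma^2=0.0080838,\\
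P=0.019582,\quad\Delta=0.12224,\quad U=3.444\times10^{-4},\quad n_-=0.080746,\\
\Phi_1<16.240,\quad\Phi_2<265.64,\quad\Phi_3<6039,\quad\Phi_4<110400 .
\end{gather*}
Hence $X<0.0013$, $Y>0.3614$, $Z<0.7085$, $\alpha_0<1.106$ and $\alpha_1<0.360$, so that $\Gamma>0.1941$. Taking the terms of \eqref{main} in order,
\[
\chi<0.3167+0.1295+0.0203+0.1301-0.1921<0.405 .
\]

\paragraph{Alice and Bob's information.}
In the model of Ref.~\cite{High}, Appendix~A, Alice's complex output is Gaussian. Its mean has modulus $\mu$ and carries Bob's phase $\theta$. Its radial and tangential noises are independent, and the radial variance $\sigma^2$ is the larger. The moments given there yield
\[
\frac{\mu^2}{2\sigma^2}=\frac{0.99(1-f_E)M\kappa N}{0.99(1-f_E)\kappa N+(1+\kappa N)[1+1/(\eta N_{\rm LO})]+1/(\eta\kappa_SG_B)}>1.715 .
\]
Put $S=1.715$. Rescale the output to a variable $O$ with mean $\sqrt S\,e^{i\theta}$, so that both noise variances are at most $1/2$. The mismatched-decoding bound~\cite{MKLS} states that $I_{AB}\ge\mathbb E\ln[f(O,\theta)/K^{-1}\sum_{\theta'}f(O,\theta')]$ for any positive $f$, where $\theta'$ runs over the alphabet. With $f=\exp[2\sqrt S\operatorname{Re}(Oe^{-i\theta})]$ it reads
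\[
I_{AB}\ge2S-\mathbb E\ln\frac1K\sum_{\theta'}e^{2\sqrt S\operatorname{Re}(Oe^{-i\theta'})}.
\]
The logarithm is convex in $O$, so raising both variances to $1/2$ can only lower this bound. We do so.

Let $x=2\sqrt S|O|$, and let $I_l$ be the modified Bessel functions. Since $I_l(x)\le(x/2)^lI_0(x)/l!$, the average over $\theta'$ is at most
\[
I_0(x)\Big[1+2\sum_{l\ge1}\frac{(x/2)^{Kl}}{(Kl)!}\Big].
\]
Also $\mathbb E(x/2)^{2l}\le l!\,[S(1+S)]^l$, so for $K=32$ the bracket costs less than $10^{-8}$. Using the Rician density of $x$,
\[
I_{AB}\ge2S-10^{-8}-\int_0^\infty G(x)\,dx,\qquad G(x)=\frac x{2S}\,e^{-S-x^2/(4S)}I_0(x)\ln I_0(x).
\]
Tabulated values of $I_0$ give
\begin{center}
\begin{tabular}{c|cccccc}
$x$&1&2&3&4&5&6\\
$G$&0.01355&0.11002&0.32798&0.55831&0.61729&0.46842\\\hline
$x$&7&8&9&10&11&12\\
$G$&0.25098&0.09651&0.02691&0.00548&0.00082&0.00009
\end{tabular}
\end{center}
and the remaining terms total less than $10^{-5}$. Thus $\sum_{l\ge1}G(l)<2.4765$.

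To compare this sum with the integral, use $I_0(z)=\prod_l(1+z^2/j_l^2)$, where the $j_l$ are the zeros of the Bessel function $J_0$. They satisfy $j_1^2>5.78$ and $\sum_lj_l^{-2}=1/4$. For $z=x+ix'$ with $x\ge0$ and $|x'|\le2$, it follows that $|\ln I_0(z)|\le0.812|z|^2$. With $|I_0(z)|\le e^x$, this gives
\[
|G(z)|\le0.077\,|z|^3e^{x-x^2/6.86}.
\]
The Abel--Plana formula on this half-strip bounds the difference between sum and integral by
\[
2(0.077)\Big[\int_0^\infty\frac{x^3\,dx}{e^{2\pi x}-1}+\frac1{e^{4\pi}-1}\int_0^\infty(x+2)^3e^{x-x^2/6.86}dx\Big]
<0.154\Big[\frac1{240}+\frac{5600}{286000}\Big]<0.004 .
\]
Therefore $I_{AB}>0.949$, and the SKR exceeds
\[
10^{10}\,\frac{0.94\times0.949-0.405}{\ln2}>7.0\times10^9\ \text{bits/s}.
\]
This proves the Corollary.\qed

\end{document}
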